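\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\title{Almost all hypergraphs avoiding a degree-stable family\\ are colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.5in}

\begin{abstract}
A finite family $\F$ of $r$-uniform hypergraphs is degree-stable if every large $\F$-free hypergraph of nearly extremal minimum degree is colorable in a prescribed way. We prove that, for every such family, all but a $2^{-\Omega(n^{r-1})}$ proportion of the $\F$-free hypergraphs with vertex set $[n]$ are colorable in the same way. This extends the Pr\"omel--Steger theorem on color-critical graphs to every uniformity, and it contains the structure theorems of Person and Schacht for the Fano plane and of Balogh and Mubayi for cancellative triple systems. For $r\ge3$ we also prove that almost all $\F$-free hypergraphs with exactly $m$ edges are colorable, whenever $n^{r-c}\le m\le \ex(n,\F)$.

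The proof uses entropy. It shows that a typical $\F$-free hypergraph lies in an $\F$-free hypergraph of nearly extremal minimum degree. This statement also holds for complete hypergraphs, whose Tur\'an densities are unknown.
\end{abstract}

\section{Introduction}

Erd\H os, Kleitman and Rothschild \cite{EKR} proved that almost all triangle-free graphs are bipartite, and Kolaitis, Pr\"omel and Rothschild \cite{KPR} extended this to larger cliques. Pr\"omel and Steger \cite{PS} found the general theorem behind these results: for a graph $F$ with chromatic number $\ell+1\ge3$, almost all $F$-free graphs are $\ell$-colorable if and only if $F$ has a color-critical edge. Other forbidden graphs are treated in \cite{BBS}. The aim of this paper is a general theorem of this kind for $r$-uniform hypergraphs, which we call $r$-graphs and identify with their edge sets.

{\bf Definition.} {\em For a family $\F$ of $r$-graphs, $\Forb(n,\F)$ is the set of $r$-graphs on $[n]$ that have no member of $\F$ as a subgraph. The largest number of edges in one of them is $\ex(n,\F)$, and $\pi(\F)=\lim_{n\to\infty}\ex(n,\F)/\binom nr$.}

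Nagle and R\"odl \cite{NR} for $r=3$, and Nagle, R\"odl and Schacht \cite{NRS} in general, showed that $|\Forb(n,F)|=2^{\ex(n,F)+o(n^r)}$. When the Tur\'an problem is stable, the container method \cite{BMS,ST} describes a typical $F$-free $r$-graph up to $o(n^r)$ edges. To our knowledge, exact descriptions with $r\ge3$ and $\pi(F)>0$ have been obtained only one configuration at a time. Person and Schacht \cite{PSch} proved that almost all triple systems with no Fano plane are $2$-colorable. Balogh and Mubayi proved that almost all triple systems with no $F_5=\{123,124,345\}$ are tripartite \cite{BM1}, and that almost all those with independent neighborhoods are semi-bipartite \cite{BM2}. They remarked that the lack of a Tur\'an theorem for hypergraphs stands in the way of a general result.

We show that the extremal problem is the only obstacle, provided that it is solved in the minimum degree form of Andr\'asfai, Erd\H os and S\'os \cite{AES}. A {\em blowup} of an $r$-graph is obtained by replacing the vertices with disjoint nonempty sets and each edge with the corresponding complete $r$-partite $r$-graph.

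{\bf Definition.} {\em Let $\pi(\F)>0$, and let $\C$ be a class of $\F$-free $r$-graphs closed under subgraphs and blowups. Then $\F$ is {\em degree-stable} with respect to $\C$ if there are $\eps_0>0$ and $n_0$ such that $\C$ contains every $\F$-free $r$-graph on $n\ge n_0$ vertices with minimum degree at least $(\pi(\F)-\eps_0)\binom{n-1}{r-1}$.}

Write $\C_n$ for the set of members of $\C$ with vertex set $[n]$. Our main theorem converts each such extremal result into an enumeration result.

\begin{theorem}\label{main}
Let $r\ge2$, and let $\F$ be a finite family of $r$-graphs that is degree-stable with respect to $\C$. Then almost all $\F$-free $r$-graphs on $[n]$ belong to $\C$. In fact, there is $c>0$ such that for all large $n$,
$$|\Forb(n,\F)|\le\left(1+2^{-cn^{r-1}}\right)|\C_n|.$$
\end{theorem}

Color-critical graphs are degree-stable with respect to the $\ell$-colorable graphs \cite{ES}, so the case $r=2$ contains the positive half of the Pr\"omel--Steger theorem.

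In applications, $\C$ is given by a {\em pattern}, which is a collection $P$ of $r$-element multisets on some set $[\ell]$. An $r$-graph is {\em $P$-colorable} if its vertices can be mapped to $[\ell]$ so that every edge is mapped to a member of $P$. For these classes we can also prescribe the number of edges.

\begin{theorem}\label{sparse}
Let $r\ge3$, and let $\F$ be a finite family of $r$-graphs that is degree-stable with respect to the $P$-colorable $r$-graphs. There is $c>0$ such that for all large $n$ and all $m$ with
$$n^{r-c}\le m\le\ex(n,\F),$$
all but an $\exp(-n^{r-3/2})$ proportion of the $\F$-free $r$-graphs on $[n]$ with $m$ edges are $P$-colorable.
\end{theorem}

For graphs, results of this type are known with the correct range of $m$ \cite{OPT,BMSW,ESW}. For hypergraphs, containers give approximate colorability in a wider range \cite{BMS}. Our constant $c$ is small, and we do not determine the threshold.

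Many degree-stable hypergraphs are known. Liu, Mubayi and Reiher \cite{LMR} gave a general method for finding them, and Hou, Liu and Zhao \cite{HLZ} gave a criterion and a list (their Table~1). In particular, $F$ is degree-stable with respect to $\C$ in each of the following cases.

(a) $F$ is the generalized triangle $\{123,124,345\}$ or $\{1234,1235,4567\}$, and $\C$ consists of the $r$-partite $r$-graphs \cite{LMR,HLZ}.

(b) $F$ is the Fano plane, and $\C$ consists of the $2$-colorable $3$-graphs \cite{FS,KS}.

(c) $F$ is obtained from a graph with chromatic number $\ell+1>r$ and a color-critical edge by adding $r-2$ new vertices to each edge. Here $\C$ consists of the $r$-graphs with a partition into $\ell$ parts, each meeting every edge at most once \cite{LMR,HLZ}.

(d) $F=\{1234,1235,1236,4567\}$, and $\C$ consists of the $4$-graphs with a bipartition that splits every edge evenly \cite{FPS,HLZ}.

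An $r$-graph is {\em cancellative} if $A\cup B=A\cup C$ implies $B=C$ for its edges. Every $4$-partite $4$-graph is cancellative, and no cancellative $4$-graph contains the generalized triangle. Hence we obtain the following.

\begin{corollary}
In each of the cases (a)--(d), almost all $F$-free $r$-graphs on $[n]$ belong to $\C$. In particular, almost all cancellative $4$-graphs are $4$-partite. For $r\ge3$, both statements remain true among the $r$-graphs with $m$ edges, where $n^{r-c}\le m\le\ex(n,F)$.
\end{corollary}

The error term in Theorem~\ref{main} is best possible up to the value of $c$ whenever the members of $\F$ are connected and some $\F$-free $r$-graph $\HH$ lies outside $\C$. Indeed, disjoint unions of $\HH$ with other $\F$-free $r$-graphs form a $2^{-O(n^{r-1})}$ proportion of $\Forb(n,\F)$. Also, degree-stability cannot be weakened to ordinary stability. Among triple systems with independent neighborhoods, the proportion that are not semi-bipartite is at least $2^{-O(n)}$ \cite{BM2}.

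Several of our tools are borrowed. Revealing a few random coordinates to make the others nearly independent goes back to Montanari \cite{Mon} and to Raghavendra and Tan \cite{RT}. It was used in place of containers by Kozma, Meyerovitch, Peled and Samotij \cite{KMPS} and by Kozma and Samotij \cite{KoS}. The chain rule in a random order is from Radhakrishnan \cite{Rad}, and induction on the ratio of consecutive counts is classical \cite{KPR}. The main additional ingredient is a rule that enlarges every $\F$-free $r$-graph to another one, and that is accurate enough to be analyzed at a single vertex.

\section{Stability}\label{stab}

From now on $\F$ is a fixed finite family of $r$-graphs with $\pi:=\pi(\F)>0$. Each member has at least one and at most $k$ edges, and at most $q$ vertices. Implicit constants depend only on $\F$, logarithms are natural, and
$$E=\binom{[n]}r,\qquad N=\binom{n-1}{r-1}.$$
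Since $\ex(n,\F)/\binom nr$ is nonincreasing, $\ex(n,\F)\ge\pi|E|$.

We will use only the following consequence of degree-stability.

{\bf Definition.} {\em The family $\F$ is {\em blowup-stable} if there are $\eps_0\in(0,\pi)$ and $n_0\ge r$ with the following property. If $\HH$ is $\F$-free, has $n\ge n_0$ vertices and has minimum degree at least $(\pi-\eps_0)N$, then every blowup of $\HH$ is $\F$-free.}

This condition is automatic when blowups preserve $\F$-freeness. So it holds for the complete $r$-graphs, for $K_4^-$, and for the family defining cancellative $r$-graphs in every uniformity.

To control the number of edges we use weights. For $\lambda>0$ let
$$Z_n=\sum_{\G\in\Forb(n,\F)}\lambda^{|\G|},\qquad \nu(\G)=\frac{\lambda^{|\G|}}{Z_n}.$$
Thus $\nu$ is a probability distribution on $\Forb(n,\F)$, and it is uniform when $\lambda=1$. Put
$$\rho=\frac{\lambda}{1+\lambda},\qquad \Lambda=\log(1+\lambda),\qquad \kappa=\min\left\{\lambda,\frac1\Lambda,\frac12\right\}.$$
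Then $\rho\ge\kappa/2$ and $\kappa^2\le\Lambda\le1/\kappa$. Counting the subgraphs of an extremal $r$-graph gives
\begin{equation}\label{Zlow}
\log Z_n\ge\pi\Lambda|E|.
\end{equation}

Theorems~\ref{main} and \ref{sparse} will be deduced from the next result.

\begin{theorem}\label{complete}
Let $\F$ be blowup-stable and let $\eps>0$. There is a constant $C$ such that the following holds for all $\lambda>0$ and $n\ge\kappa^{-C}$. With probability at least $1-\exp(-\kappa^Cn^{r-1})$, an $r$-graph with distribution $\nu$ is contained in an $\F$-free $r$-graph on $[n]$ with minimum degree at least $(\pi-\eps)N$.
\end{theorem}

For the rest of the paper we assume that $\F$ is blowup-stable. We first show that nearly extremal $r$-graphs have no vertex of large degree. In an $r$-graph on $b$ vertices, the {\em density} is the number of edges divided by $\binom br$, and a {\em normalized degree} is a degree divided by $\binom{b-1}{r-1}$.

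\begin{lemma}\label{extremal}
There is a constant $C_0\ge1$ such that every $\F$-free $r$-graph $\HH$ with $b\ge r$ vertices and density $d$ satisfies $d\le\pi+C_0/b$. Moreover, all its normalized degrees are at most $\pi+O(\sqrt\sigma)$, where $\sigma=\pi-d+2C_0/b$.
\end{lemma}

\begin{proof}
As long as at least $n_0$ vertices remain, delete a vertex whose current normalized degree is less than $\pi-\eps_0$, if there is one. Let $\HH'$ be the result and let $b'$ be its order. If $b'\ge n_0$, then the blowups of $\HH'$ are $\F$-free, and large balanced blowups show that $|\HH'|\le\pi (b')^r/r!$. In every case, $|\HH'|\le\pi\binom{b'}r+O(b^{r-1})$. We deleted at most $(\pi-\eps_0)\big(\binom br-\binom{b'}r\big)$ edges, and $\binom{b'}r\le\frac{b'}b\binom br$. Therefore
$$d\le\pi-\eps_0\left(1-\frac{b'}b\right)+\frac{C_0}b$$
for a suitable $C_0\ge1$. This proves the first assertion. It also gives $\sigma\ge1/b$ and $1-b'/b=O(\sigma)$.

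For the second assertion we may assume that $\sigma$ is small, so that $b'\ge n_0$. During the deletions, the density and the normalized degrees change by $O(\sigma)$. In particular the assertion holds for the deleted vertices. Let $v$ be a vertex of $\HH'$ with normalized degree $y$ in $\HH$, and let $0<x\le1$. Replace $v$ by $\lfloor(1+xb')t\rfloor$ vertices and every other vertex of $\HH'$ by $t$ vertices. This blowup is $\F$-free, so letting $t\to\infty$ gives
$$\pi(1+x)^r\ge\frac{r!}{(b')^r}\big(|\HH'|+xb'\deg_{\HH'}(v)\big)\ge\pi+rxy-O(\sigma).$$
Hence $y\le\pi+O(x+\sigma/x)$, and we take $x=\sqrt\sigma$.
\end{proof}

\section{Entropy}\label{ent}

Let $\G$ have an arbitrary distribution $\mu$ on $\Forb(n,\F)$. Let $X_e$ be the indicator of $e\in\G$, and write $X_S=(X_e)_{e\in S}$ for $S\subseteq E$. Define the random variable
$$p^\mu(e\mid S)=\mu(X_e=1\mid X_S),$$
which is a function of $\G\cap S$.

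We write $H$ for entropy, $h$ for the binary entropy function, $I$ for mutual information and $\KL$ for relative entropy. For numbers $p,p'$, the symbol $\KL(p\|p')$ refers to Bernoulli distributions. We use the chain rules, the fact that conditioning does not increase entropy, and Pinsker's inequality $\KL(p\|p')\ge2(p-p')^2$.

Give the $r$-sets independent uniform labels $u_e\in[0,1]$, independent of $\G$, and let
$$R_t=\{e\in E:u_e<t\}.$$
In expressions such as $\EE H(X_e\mid X_{R_t})$, the entropy is computed for each fixed set and then averaged over the labels.

Fix a vertex $v$. Let $E_1$ be the set of $r$-sets containing $v$, and let $E_0=E\setminus E_1$. For $\delta>0$ and $t\ge0$ put
\begin{equation}\label{T}
T=\{e\in E:p^\mu(e\mid R_t)\ge\delta\},\qquad d_i=\frac{\EE|T\cap E_i|}{|E_i|}\quad(i=0,1).
\end{equation}
For every choice of labels and every $e$ we have
\begin{equation}\label{outside}
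\mu(X_e=1,\ e\notin T)\le\delta.
\end{equation}
So $T$ contains most of $\G$. The next lemma bounds its size, both globally and at $v$.

\begin{lemma}[Conditioning Lemma]\label{pin}
There is a constant $B\ge1$ such that the following holds for all sufficiently small $\delta>0$ and all $n\ge\delta^{-B}$. For every $\mu$ and $v$ there is $t\in[0,\delta]$ for which
$$d_0\le\pi+O(\delta)\qquad\text{and}\qquad d_1\le\pi+O\left(\sqrt{\max\{\pi-d_0,0\}+\delta}\right).$$
\end{lemma}

\begin{proof}
Let $L=\lceil\delta^{-k-q-1}\rceil$ and $s=\delta/L$. For $i=0,1$ let $a_i(t)$ be the average of $\EE H(X_e\mid X_{R_t})$ over $e\in E_i$. Both functions are nonincreasing with values in $[0,1]$. Hence there is $t\in\{0,s,\dots,(L-1)s\}$ such that
\begin{equation}\label{flat}
a_i(t)-a_i(t+s)\le 2/L\qquad(i=0,1).
\end{equation}

Let $F\in\F$. Let $\psi:V(F)\to[n]$ be a uniformly random injection, subject either to avoiding $v$ or to mapping a specified vertex $z$ to $v$. List the edges of $F$ as $g_1,\dots,g_m$, starting with those that avoid $z$, and put $e_i=\psi(g_i)$. Each $e_i$ is uniform in $E_0$ or in $E_1$. By the choice of order, if $j<i$ then $g_j$ has a vertex that is outside $g_i$ and different from $z$.

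{\bf Claim.} For every $i$ we have $\EE I(X_{e_i};X_{e_1},\dots,X_{e_{i-1}}\mid X_{R_t})\le3/L$.

To see this, condition on the restriction of $\psi$ to $g_i$, and write $e=e_i$. Choose uniformly at random $J=\lfloor n/q\rfloor-2$ extensions of this restriction, of the same type as $\psi$, whose images are pairwise disjoint outside $e\cup\{v\}$. Each is distributed as $\psi$. Let $K_j$ be the image of $\{g_1,\dots,g_{i-1}\}$ under the $j$th extension. The sets $K_1,\dots,K_J\subseteq E$ are pairwise disjoint.

Let $R'$ contain each $r$-set independently with probability $s$. The probability that no $K_j$ lies in $R'$ is at most $(1-s^k)^J$, which is at most $1/L$ if $B$ is large. The first index $j$ with $K_j\subseteq R'$ is independent of the extensions and of $R_t$. Since $R_t\cup R'$ is distributed as $R_{t+s-ts}$, we obtain
$$\EE H(X_e\mid X_{R_{t+s}})\le\EE H(X_e\mid X_{R_t\cup R'})\le\EE H(X_e\mid X_{R_t\cup K_1})+1/L.$$
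The mutual information in the Claim is the average of $H(X_e\mid X_{R_t})-H(X_e\mid X_{R_t\cup K_1})$. So the Claim follows from \eqref{flat}.

Given $\psi$, $R_t$ and $X_{R_t}$, consider the relative entropy of the law of $(X_{e_1},\dots,X_{e_m})$ with respect to the product of its marginals. By the chain rule and the Claim, its expectation is at most $3k/L$. Suppose that all the $e_i$ lie in $T$. Then the all-ones vector has probability at least $\delta^k$ under the product. It has probability zero under the true law, because $\G$ is $\F$-free. So the relative entropy is at least $-\log(1-\delta^k)\ge\delta^k$. Consequently
$$\PP(e_1,\dots,e_m\in T)\le\frac{3k}{L\delta^k}=O(\delta^{q+1}).$$

Now let $W$ be a uniformly random subset of $[n]\setminus\{v\}$ of size $\lceil1/\delta\rceil$. There are $O(\delta^{-q})$ injections of members of $\F$ into $W\cup\{v\}$. Thus $T[W\cup\{v\}]$ is $\F$-free with probability $1-O(\delta)$. Let $\HH$ be this $r$-graph when it is $\F$-free, and the empty $r$-graph on $W\cup\{v\}$ otherwise. The expected density of $\HH$ is $d_0+O(\delta)$, and the expected normalized degree of $v$ in $\HH$ is $d_1+O(\delta)$. Both assertions follow from Lemma~\ref{extremal} and the concavity of the square root.
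\end{proof}

Finally, we record the weighted form of entropy. For disjoint $D,S\subseteq E$ let
$$\Phi(D\mid S)=H(X_D\mid X_S)+\EE|\G\cap D|\cdot\log\lambda,\qquad\Phi(D)=\Phi(D\mid\emptyset).$$
Like entropy, $\Phi$ satisfies the chain rule and does not increase when $S$ is enlarged. For a single $r$-set we have $\Phi(\{e\}\mid S)=\EE\varphi(p^\mu(e\mid S))$, where
\begin{equation}\label{phi}
\varphi(p)=h(p)+p\log\lambda=\Lambda-\KL(p\|\rho).
\end{equation}
The function $\varphi$ is concave, $\varphi(0)=0$, and $\varphi\le\Lambda$. The definition of relative entropy gives the first relation below. The same identity applied to $\G-v$ gives the second.
\begin{equation}\label{gibbs}
\Phi(E)=\log Z_n-\KL(\mu\|\nu),\qquad\Phi(E_0)\le\log Z_{n-1}.
\end{equation}

\section{Most $\F$-free hypergraphs have a dense completion}\label{comp}

Say that $e$ is {\em blocked} in $\G$ if $\G\cup\{e\}$ is not $\F$-free. Under $\nu$, given all the other coordinates, $e$ is present with probability $0$ if it is blocked and with probability $\rho$ otherwise. Hence, for $e\notin S$,
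\begin{equation}\label{blocked}
1-\frac{p^\nu(e\mid S)}\rho=\nu(e\text{ is blocked}\mid X_S).
\end{equation}

{\bf Definition.} {\em For $\G\in\Forb(n,\F)$ and $e\in E$ let
$$w_\G(e)=\EE_u\left[1-\frac{p^\nu(e\mid R_{u_e})}{\rho}\right]\in[0,1],$$
where $p^\nu$ is evaluated at $\G$ and the expectation is over the labels only. The {\em completion} of $\G$ is
$$\hG=\G\cup\{e\in E:w_\G(e)<\kappa^{5k}\}.$$}

In words, we reveal $\G$ in a random order, and we add $e$ if, when its turn comes, it typically appears very unlikely to be blocked. The next lemma holds for every $\G$, with no exceptions.

\begin{lemma}\label{free}
For every $\G\in\Forb(n,\F)$, the completion $\hG$ is $\F$-free.
\end{lemma}

\begin{proof}
Suppose that $\hG$ contains a copy of a member of $\F$. Let $K'$ be the set of its edges that lie in $\G$, and let $K\ne\emptyset$ be the set of its other edges.

Take any $S\supseteq K'$ that is disjoint from $K$. Sample $\G'$ from $\nu$ conditioned on $\G'\cap S=\G\cap S$, and condition further on $\G'\setminus K$. At most $2^k$ possibilities for $\G'$ remain. Consider one with the largest number of edges. Its conditional probability is at least $(\min\{\lambda,1\}/2)^k\ge\kappa^{2k}$. It contains $K'$, so it misses some $e\in K$, and this $e$ is blocked by maximality. By \eqref{blocked}, with $p^\nu$ evaluated at $\G$,
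$$\sum_{e\in K}\left(1-\frac{p^\nu(e\mid S)}\rho\right)\ge\kappa^{2k}.$$

Given $u_e=s$, the set $R_{u_e}$ is distributed as $R_s\setminus\{e\}$. The set $R_s$ contains $K'$ and avoids $K$ with probability $s^{|K'|}(1-s)^{|K|}$. Since the quantity in \eqref{blocked} is always nonnegative,
$$\sum_{e\in K}w_\G(e)\ge\kappa^{2k}\int_0^1s^{|K'|}(1-s)^{|K|}\,ds\ge\frac{\kappa^{2k}}{(k+1)2^k}\ge k\kappa^{5k}.$$
The last step uses $\kappa\le1/2$ and $k(k+1)\le4^k$. But each of the at most $k$ terms on the left is less than $\kappa^{5k}$, a contradiction.
\end{proof}

It remains to show that $\hG$ is large.

{\bf Choice of constants.} Let $B$ be given by Lemma~\ref{pin}, and let $A$ be a sufficiently large constant depending only on $\F$. We assume that
\begin{equation}\label{const}
0<\eta\le\kappa^A,\qquad\delta=\eta^4,\qquad n\ge\eta^{-4B}.
\end{equation}
Since $\kappa\le1/2$, the number $\eta$ is smaller than any prescribed constant. In particular $h(2\delta)\le\eta^3\le\eta^2\Lambda$. As $\log\lambda\le\Lambda$, it follows that
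\begin{equation}\label{small}
\varphi(x)\le2\eta^2\Lambda\qquad\text{for }0\le x\le2\delta.
\end{equation}

\begin{lemma}\label{large}
Assume \eqref{const}, and let $D=E$ or $D=E_1$. Let $\G$ have a distribution $\mu$ on $\Forb(n,\F)$ such that
$$\KL(\mu\|\nu)\le\eta\Lambda N\qquad\text{and}\qquad\Phi(D\mid E\setminus D)\ge(\pi-2\eta)\Lambda|D|.$$
Then $\EE|\hG\cap D|\ge(\pi-\eta^{1/3})|D|$.
\end{lemma}

Note that the completion is always defined using $\nu$, whereas $\Phi$ and the expectation refer to $\mu$.

\begin{proof}
Take $t\le\delta$ from Lemma~\ref{pin}, and define $T$ by \eqref{T}. Let $u'$ be an independent second set of labels, and define $R'_t$ and $T'$ from $u'$ and the same $\G$.

We start with a general bound. Fix $S\subseteq E$. Let $Q\subseteq E$ be determined by $X_S$, and suppose that $\mu(X_e=1,\ e\notin Q)\le2\delta$ for every $e$. For $e\notin S$, write $p=p^\mu(e\mid S)$. Then $\EE[p\one_{e\notin Q}]\le2\delta$. So \eqref{phi}, Jensen's inequality and \eqref{small} give
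\begin{equation}\label{one}
\begin{split}
\Phi(\{e\}\mid S)&=\EE[\varphi(p)\one_{e\in Q}]+\EE\varphi(p\one_{e\notin Q})\\
&\le\Lambda\,\mu(e\in Q)-\EE[\KL(p\|\rho)\one_{e\in Q}]+2\eta^2\Lambda.
\end{split}
\end{equation}
For any $D'\subseteq E$, apply the chain rule with the elements of $D'\cap S$ first. Each of these contributes at most $\Lambda$, and each other element $e$ contributes at most $\Phi(\{e\}\mid S)$. Hence
\begin{equation}\label{many}
\Phi(D'\mid E\setminus D')\le\Lambda\big(|D'\cap S|+\EE|Q\cap D'|+2\eta^2|D'|\big).
\end{equation}

In the following claims, $e$ is a uniformly random element of $D$, independent of $\G$, $u$ and $u'$.

{\bf Claim 1.} $\PP(e\in T)\le\pi+O(\eta)$.

We have $N/|E|=r/n=O(\eta^2)$. So \eqref{Zlow} and \eqref{gibbs} give $\Phi(E)\ge(\pi-O(\eta^2))\Lambda|E|$. By \eqref{outside} we may apply \eqref{many} with $D'=E$, $S=R_t$ and $Q=T$. Averaging over the labels gives $\EE|T|\ge(\pi-O(\eta^2))|E|$, and so $d_0\ge\pi-O(\eta^2)$. Lemma~\ref{pin} now shows that both $d_0$ and $d_1$ are at most $\pi+O(\eta)$. This proves Claim 1 for either choice of $D$.

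{\bf Claim 2.} $\PP(e\in T')\ge\pi-O(\eta)$ and $\PP(e\in T'\setminus T)=O(\eta)$.

Apply \eqref{many} with $D'=D$, $S=R_t\cup R'_t$ and $Q=T\cap T'$, and average over both sets of labels. The hypothesis on $\Phi(D\mid E\setminus D)$ gives $\PP(e\in T\cap T')\ge\pi-O(\eta)$. Claim 1 also holds for $T'$, so Claim 2 follows.

{\bf Claim 3.} $\EE[w_\G(e)\one_{e\in T'}]=O(\sqrt\eta/\kappa^2)$.

Write $p_f^\mu=p^\mu(f\mid R_{u_f})$ and $p_f^\nu=p^\nu(f\mid R_{u_f})$ for $f\in E$. For fixed labels, the chain rule in increasing order of labels gives
$$\Phi(D\mid E\setminus D)\le\sum_{f\in D}\Phi(\{f\}\mid R_{u_f}).$$
The terms with $u_f<t$ are at most $\Lambda$. If $u_f\ge t$, then $R_t\subseteq R_{u_f}$, so \eqref{one} applies with $S=R_{u_f}$ and $Q=T$. Let $\mathcal A$ be the event that $e\in T$ and $u_e\ge t$. Dividing by $|D|$ and averaging over the labels, we get
$$(\pi-2\eta)\Lambda\le\Lambda\big(\delta+\PP(e\in T)+2\eta^2\big)-\EE[\KL(p_e^\mu\|\rho)\one_{\mathcal A}].$$
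By Claim 1, the last expectation is $O(\eta\Lambda)$. Pinsker's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{near1}
\EE\big[|p_e^\mu-\rho|\one_{\mathcal A}\big]=O(\sqrt{\eta\Lambda}).
\end{equation}
For fixed labels, the chain rule for relative entropy says that
$$\sum_{f\in E}\EE\,\KL(p_f^\mu\|p_f^\nu)=\KL(\mu\|\nu)\le\eta\Lambda N\le\eta\Lambda|D|.$$
All terms are nonnegative, so we may restrict the sum to $f\in D$. As before,
\begin{equation}\label{near2}
\EE|p_e^\mu-p_e^\nu|=O(\sqrt{\eta\Lambda}).
\end{equation}
Given $\G$ and $e$, the event $e\in T'$ is independent of $u$. Also $0\le1-p_e^\nu/\rho\le1$. Therefore
$$\EE[w_\G(e)\one_{e\in T'}]=\EE\left[\left(1-\frac{p_e^\nu}\rho\right)\one_{e\in T'}\right]\le\frac{\EE[|\rho-p_e^\nu|\one_{\mathcal A}]}{\rho}+\PP(e\in T'\setminus T)+\delta.$$
Claim 3 follows from \eqref{near1}, \eqref{near2}, Claim 2 and the bound $\sqrt\Lambda/\rho\le2/\kappa^2$.

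Finally, Claims 2 and 3 and Markov's inequality give
$$\PP(e\in\hG)\ge\PP(e\in T')-\PP\big(e\in T',\ w_\G(e)\ge\kappa^{5k}\big)\ge\pi-O\big(\sqrt\eta\,\kappa^{-5k-2}\big).$$
This is at least $\pi-\eta^{1/3}$ when $A$ is large.
\end{proof}

\section{Proofs of the theorems}

\subsection{No vertex has small degree}

We may assume that $\eps\le\eps_0$. Set $\eta=\kappa^{A'}$, where the constant $A'\ge A$ is so large that $\eta^{1/3}\le\eps$ and $\eta<\min\{\pi,1/4\}$. Let $n_1=\lceil\eta^{-C_1}\rceil$, where $C_1\ge24B$ is a constant such that every $n\ge n_1$ satisfies
\begin{equation}\label{n1}
n\ge n_0,\qquad r/n\le\eta^2,\qquad\eta^2\Lambda N\ge1,\qquad n\exp(-\eta\Lambda N)\le\eta^2.
\end{equation}
This is possible because $\Lambda\ge\kappa^2\ge\eta$ and $N\ge n-1$. Call $n$ {\em smooth} if
$$\log Z_n-\log Z_{n-1}\ge(\pi-\eta)\Lambda\binom{n-1}{r-1}.$$

\begin{lemma}\label{mindeg}
Let $n\ge n_1$ be smooth and let $\G$ have distribution $\nu$. Then $\hG$ has minimum degree at least $(\pi-\eps)N$ with probability at least $1-n\exp(-\eta\Lambda N)$.
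\end{lemma}

\begin{proof}
Fix a vertex $v$, and let $\mathcal B$ be the event that its degree in $\hG$ is less than $(\pi-\eps)N$. Suppose that $\nu(\mathcal B)\ge\exp(-\eta\Lambda N)$, and let $\mu$ be $\nu$ conditioned on $\mathcal B$. Then $\KL(\mu\|\nu)=-\log\nu(\mathcal B)\le\eta\Lambda N$. By \eqref{gibbs} and smoothness,
$$\Phi(E_1\mid E_0)=\Phi(E)-\Phi(E_0)\ge\log Z_n-\log Z_{n-1}-\eta\Lambda N\ge(\pi-2\eta)\Lambda N.$$
Apply Lemma~\ref{large} with $D=E_1$. Under $\mu$, the expected degree of $v$ in $\hG$ is at least $(\pi-\eps)N$. This contradicts the definition of $\mathcal B$. A union bound over $v$ completes the proof.
\end{proof}

\subsection{An induction on the number of vertices}

\begin{lemma}\label{step}
If $n\ge n_1$ is smooth, then so is $n+1$.
\end{lemma}

\begin{proof}
Let $\G$ have distribution $\nu$, and let $\mathcal M$ be the event that $\hG$ has minimum degree at least $(\pi-\eps)N$. By Lemma~\ref{mindeg} and \eqref{n1}, $\nu(\mathcal M)\ge1-\eta^2$.

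We use Lemma~\ref{large} again, now with $\mu=\nu$, $D=E$ and $\eta^6$ in place of $\eta$. Its hypotheses hold by \eqref{Zlow}, \eqref{gibbs} and $C_1\ge24B$. It shows that the expected density of $\hG$ is at least $\pi-\eta^2$. Thus the maximum degree $\Delta(\hG)$ satisfies
$$\EE[\Delta(\hG)\mid\mathcal M]\ge(\pi-2\eta^2)N.$$

For $\G\in\mathcal M$, Lemma~\ref{free} and blowup-stability show that every blowup of $\hG$ is $\F$-free. Choose a vertex $v$ of maximum degree in $\hG$. Add to $\G$ the vertex $n+1$, together with any subset of
$$\big\{(e\setminus\{v\})\cup\{n+1\}:v\in e\in\hG\big\}.$$
The result is a subgraph of a blowup of $\hG$, so it is $\F$-free. Different choices of $\G$ and of the subset give different $r$-graphs. Hence
$$Z_{n+1}\ge\sum_{\G\in\mathcal M}\lambda^{|\G|}(1+\lambda)^{\Delta(\hG)}.$$
By Jensen's inequality and \eqref{n1},
$$\log Z_{n+1}-\log Z_n\ge\log\nu(\mathcal M)+(\pi-2\eta^2)\Lambda N\ge(\pi-3\eta^2)\Lambda N.$$
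Since $N\ge(1-\eta^2)\binom n{r-1}$ and $4\eta^2\le\eta$, this is at least $(\pi-\eta)\Lambda\binom n{r-1}$.
\end{proof}

{\bf Proof of Theorem \ref{complete}.} Let $n\ge n_1/\eta$. If no integer in $(n_1,n]$ is smooth, then
$$\log Z_n<\log Z_{n_1}+(\pi-\eta)\Lambda\binom nr\le\Lambda\binom{n_1}r+(\pi-\eta)\Lambda\binom nr\le\pi\Lambda\binom nr,$$
contrary to \eqref{Zlow}. So some integer in this interval is smooth, and then $n$ is smooth by Lemma~\ref{step}. By Lemmas~\ref{free} and \ref{mindeg}, the completion $\hG$ is the required $r$-graph with probability at least $1-n\exp(-\eta\Lambda N)$.

Both $\eta\Lambda$ and $\eta/n_1$ are bounded below by fixed powers of $\kappa$. So for a large constant $C$, the condition $n\ge\kappa^{-C}$ implies $n\ge n_1/\eta$ and $n\exp(-\eta\Lambda N)\le\exp(-\kappa^Cn^{r-1})$. \qed

\subsection{Colorability}

Suppose that $\F$ is degree-stable with respect to $\C$. The class $\C$ is closed under blowups and its members are $\F$-free, so $\F$ is blowup-stable. Apply Theorem~\ref{complete} with $\eps=\eps_0$, the constant of degree-stability. The $r$-graph that it provides belongs to $\C$, and hence so do all its subgraphs. Increasing $C$ if necessary, we have
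\begin{equation}\label{final}
\nu(\G\notin\C)\le\exp(-\kappa^Cn^{r-1})\qquad\text{whenever }n\ge\kappa^{-C}.
\end{equation}

{\bf Proof of Theorem \ref{main}.} Take $\lambda=1$ in \eqref{final}. Then $\nu$ is uniform and $\kappa=1/2$, so all but an $\exp(-2^{-C}n^{r-1})$ proportion of $\Forb(n,\F)$ lies in $\C_n$. \qed

{\bf Proof of Theorem \ref{sparse}.} Let $c=1/(4C)$ and let $n$ be large. Let $P$ be a pattern on $[\ell]$, and let $M\ge1$ be the largest number of edges in a $P$-colorable $r$-graph on $[n]$.

Suppose that $n^{-c}\le\lambda\le n^r$. Then $\kappa\ge n^{-c}$, so the probability in \eqref{final} is at most $\exp(-n^{r-5/4})$. Each of the $\ell^n$ colorings allows at most $M$ edges. So the colorable $r$-graphs have total weight at most $\ell^n(1+\lambda)^M$, and $Z_n$ is at most twice this. Therefore
\begin{equation}\label{weight}
\sum_{\G\in\Forb(n,\F)\setminus\C_n}\lambda^{|\G|}\le2\ell^n(1+\lambda)^M\exp(-n^{r-5/4}).
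\end{equation}

First take $\lambda=M$. Since $r\ge3$ and $(1+\lambda)^M\le3\lambda^M$, the right side of \eqref{weight} is less than $\lambda^M$. An $\F$-free $r$-graph with more than $M$ edges would contribute at least $\lambda^M$ to the left side. Hence $\ex(n,\F)=M$.

Now let $n^{r-c}\le m\le M$, and take $\lambda=m/(M+1-m)$, which lies in $[n^{-c},n^r]$. Then $\rho=m/(M+1)$, so $m$ is a mode of the binomial distribution with parameters $M$ and $\rho$. Thus
$$(1+\lambda)^M\le(M+1)\binom Mm\lambda^m.$$
By \eqref{weight}, the number of $\F$-free $r$-graphs on $[n]$ with $m$ edges that are not $P$-colorable is at most
$$2\ell^n(M+1)\exp(-n^{r-5/4})\binom Mm\le\exp(-n^{r-3/2})\binom Mm.$$
A $P$-colorable $r$-graph with $M$ edges has $\binom Mm$ subgraphs with $m$ edges, and all of them are $\F$-free. The theorem follows. \qed

\end{document}
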